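\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\epk}{\varepsilon_{\mathrm{pkt}}}
\newcommand{\msph}{m_{\mathrm{sph}}}
\newcommand{\rsph}{\rho_{\mathrm{sph}}}
\newcommand{\Ven}{V_{\mathrm{en}}}

\title{A Mobility--Dissipation Inequality for the\\ Green--Potential Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhang's theorem that the Green--potential heat
flow from a closed surface is globally smooth when the coupling is large.
It rests on one inequality for a single map: at the scale where energy
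begins to concentrate, the rescaled diffusion coefficient is at most a
constant times one plus the dissipation. Integrating the local energy
identity then rules out a finite-time singularity. The argument needs no
backward persistence of packets, no bubbling theory for approximate harmonic
maps, and no parabolic $\eps$-regularity, and it works under a weaker
condition on the coupling. We also give a shorter construction of Zhang's
bubble tree and energy decomposition at infinite time.
\end{abstract}

\section{Introduction}

The harmonic map heat flow from a surface stays smooth until energy
concentrates \cite{Struwe}, and concentration can occur in finite time
\cite{CDY}. Since the Dirichlet energy is conformally invariant, one can try
to prevent this by enlarging the domain metric where the energy gathers.
Park did so with a conformal factor that obeys its own evolution equation
\cite{Park1,Park2}. Zhang \cite{Zhang} builds the factor from the current map
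alone, using centers and scales of the kind introduced by Parker and Wolfson
\cite{PW,Parker}.

Let $(\Sigma,h)$ be a closed connected surface and $N\subset\R^L$ a closed,
isometrically embedded manifold. Zhang's \emph{Green--potential heat flow}
(GPHF) is
\begin{equation}\label{eq:flow}
 \partial_tf=a(f)\tau(f),\qquad a(f)=e^{-2\Phi(f)},\qquad
 -\Delta\Phi(f)=S_f,\qquad \int_\Sigma\Phi(f)\,dA=0.
\end{equation}
The source $S_f$, recalled in Section~2, carries a coupling constant
$\kappa$. We call $a(f)$ the mobility and
$\D(f)=\int_\Sigma a(f)|\tau(f)|^2\,dA$ the dissipation. The main theorem of
\cite{Zhang}, Theorem~4.2 there, says that solutions with $H^3$ data are
global once $\kappa$ reaches an explicit threshold. Its proof selects almost
harmonic time slices and extracts a terminal bubble by the theory of
approximate harmonic maps \cite{DingTian}. It then carries the masses and
variances of a block of packets back to a fixed earlier time by a continuity
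argument.

We replace these steps by an estimate in which time does not appear. If a map
has small energy on every ball of radius $r$ and a definite amount on
$B_{2r}(x)$, then
\begin{equation}\label{eq:intro}
 r^{-2}\sup_{B_{2r}(x)}a(f)\le C\bigl(1+\D(f)\bigr).
\end{equation}
Indeed, if the left side is much larger than $\D(f)$, then $f$ is nearly
harmonic at scale $r$, and a nearly harmonic map creates enough source to make
the left side bounded. Now the left side also controls the flux of energy into
the ball. So local energy grows at an integrable rate that does not depend
on $r$, and cannot concentrate in finite time.

A local energy estimate uniform in the radius is also the last step in Park's
proof \cite{Park2}, where it has a different origin. The closest precedent for
\eqref{eq:intro} is in \cite{ZhangRadial}, where the mobility at the inner
bubble of one corotational example is bounded through the dissipation by a
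linearized analysis. The potential estimates of Section~2, the packet constants
of Section~4, and the comparison times of Section~5 come from \cite{Zhang}. We
prove what we need of them and assume no result of that paper.

Section~2 defines the flow and collects two estimates for a single map.
Section~3 obtains local existence from standard parabolic theory, and
continuation from Gronwall's inequality. Section~4 proves \eqref{eq:intro} and
global existence (Theorem~\ref{thm:global}). Section~5, which is not needed
for that theorem, recovers the long-time theorem of \cite{Zhang}
(Theorem~\ref{thm:tree}).

\section{The Flow and Its Mobility}

Write $d$ for the distance on $\Sigma$, $d\mu_f=\frac12|df|^2dA$, and
$E(f)=\mu_f(\Sigma)$. Fix $\kappa>0$ and $0<\epk\le E_0$, where $E_0$ will
bound the energy. Let $r_*>0$ be at most a tenth of the convexity radius, and
so small that the Hessian of $d(\cdot,y)^2$ has a uniform positive lower bound
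on $\overline B_{2r}(p)$ for $r<r_*$ and $y\in\overline B_{2r}(p)$. Let
$\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$, and put $\chi_{p,r}=\chi(d(\cdot,p)/r)$.

A \emph{packet} is a pair $(p,r)\in\Sigma\times(0,r_*)$. Its mass and, when the
mass is positive, its variance and scale ratio are
\[
 M_f=\int\chi_{p,r}\,d\mu_f,\qquad
 \sigma_f^2=\min_{x\in\overline B_{2r}(p)}
   \frac1{M_f}\int d(x,\cdot)^2\chi_{p,r}\,d\mu_f,\qquad
 \rho_f=\frac{\sigma_f}r\le2 .
\]
The function being minimized is strongly convex, and its gradient points
outward on the boundary. So it has a unique minimizer $b_f(p,r)$, which is an
interior nondegenerate critical point \cite{Karcher}.

Put $\rho_+=4\rho_-=\frac14\sqrt{\epk/E_0}$. Fix smooth nondecreasing
$\Gamma_1,\Gamma_2:[0,\infty)\to[0,1]$ which pass from $0$ to $1$ within
$[\epk/4,\epk/2]$ and $[\rho_-,\rho_+]$, respectively. Set
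\[
 W_f=\Gamma_1(M_f)\Gamma_2(\rho_f),\qquad
 d\Lambda_f(p,r)=W_f(p,r)\,\frac{dA(p)\,dr}{r^3},
\]
with $W_f=0$ where $M_f=0$. A packet is \emph{active} if $W_f>0$. It is
\emph{accepted} if $M_f>\epk/2$ and $\rho_f>\rho_+$, in which case $W_f=1$.
With $H_s$ the heat kernel, the source $S_f$ is the mean-zero part of
$\kappa\int H_{r^2}(\cdot,b_f(p,r))\,d\Lambda_f$. Equivalently,
\begin{equation}\label{eq:Phi}
 \Phi(f)(x)=\kappa\int K_r\bigl(x,b_f(p,r)\bigr)\,d\Lambda_f(p,r),\qquad
 K_r=\int_{r^2}^\infty\Bigl(H_s-\frac1{\operatorname{Area}\Sigma}\Bigr)ds .
\end{equation}
Constants $c,C>0$ depend only on the data fixed above, unless we say
otherwise.

The same formulas define $M_\mu,\rho_\mu,W_\mu,\Lambda_\mu$ on
$\R^2\times(0,\infty)$ for a finite measure $\mu$ on the Euclidean plane. They
arise as limits under rescaling. Let $r_j\to0$ and
$\Psi_j(\xi)=\exp_{x_j}(r_j\xi)$, using any orthonormal frames. Then
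$r_j^{-2}\Psi_j^*h$ tends to the Euclidean metric smoothly on compact sets.
Suppose $\Psi_j^*\mu_{f_j}\rightharpoonup\mu$, and let $P_j=(\Psi_j(z),r_jq)$.
The rescaled integrands in the definitions of $M$ and $\sigma$ converge
uniformly, and uniformly in the point $x$. Hence
\begin{equation}\label{eq:stable}
 M_{f_j}(P_j)\to M_\mu(z,q),\qquad
 \rho_{f_j}(P_j)\to\rho_\mu(z,q),\qquad
 W_{f_j}(P_j)\to W_\mu(z,q),
\end{equation}
where the middle limit is asserted only if $M_\mu(z,q)>0$.

\begin{lemma}\label{lem:mobility}
Let $f$ be smooth with $E(f)\le E_0$, and write $a=a(f)$.
\begin{enumerate}
\item[\rm(i)] If $0<s\le1$ and $\lambda=\Lambda_f(B_s(x)\times(0,s))$, then
$a(x)\le Cs^{\kappa\lambda/\pi}$. In particular $a\le C$.
\item[\rm(ii)] If $\mu_f(B_s(x))\le\epk/4$, then
$a(y)\le\bigl(2+d(x,y)/s\bigr)^Ca(x)$ for all $y\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $\Lambda_f$ has total mass at most $C$. An active packet has
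$M_f^2\sigma_f^2\ge cr^2$, and a minimum is at most an average, so
\[
 W_f(p,r)\le\frac C{r^2}\iint d(y,z)^2\chi_{p,r}(y)\chi_{p,r}(z)
 \,d\mu_f(y)\,d\mu_f(z).
\]
The integrand vanishes unless $p\in B_{2r}(y)$ and $r\ge d(y,z)/4$. These
packets have measure at most $Cd(y,z)^{-2}$ for $r^{-5}dA(p)\,dr$. Tonelli's
theorem gives the claim.

Next, $H_t-(4\pi t)^{-1}e^{-d^2/4t}$ is bounded for bounded $t$, by the heat
parametrix, and $H_t$ converges exponentially as $t\to\infty$
\cite[Chapter~VI]{Chavel}. Splitting the integral for $K_r$ at time $d(x,b)^2$
gives
\begin{equation}\label{eq:kernel}
 \Bigl|K_r(x,b)+\frac1{2\pi}\log\bigl(r+d(x,b)\bigr)\Bigr|\le C .
\end{equation}

(i) Packets in $B_s(x)\times(0,s)$ have $r+d(x,b_f)\le4s$, and $K_r\ge-C$ for
all the others. Thus $\Phi(f)(x)\ge\frac{\kappa\lambda}{2\pi}\log\frac1s-C$.

(ii) If $(p,r)$ is active, then $B_{2r}(p)\not\subset B_s(x)$, so
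$4r+d(x,b_f)\ge s$. By \eqref{eq:kernel},
$K_r(x,b_f)-K_r(y,b_f)\le C\log(2+d(x,y)/s)$. Integrate against
$\kappa\Lambda_f$ and exponentiate.
\end{proof}

Let $\Pi$ be the nearest-point projection onto $N$, and let $A$ be smooth and
compactly supported on $\R^L$, with $A=-D^2\Pi$ near $N$. Then
$\tau(f)=\Delta f+A(f)(df,df)$. The next estimate is classical
\cite{Struwe,DingTian}. It fixes $\eps$ for the rest of the paper.

\begin{lemma}\label{lem:elliptic}
There is $\eps\in(0,\epk/4]$ such that, if $f:\Sigma\to N$ is smooth, $r<r_*$
and $\mu_f(B_r(x))\le\eps$, then
\[
 \int_{B_{r/2}(x)}\bigl(|\nabla^2f|^2+|df|^4\bigr)
 \le Cr^{-2}+C\int_{B_r(x)}|\tau(f)|^2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\chi_{x,r/2}$. The Sobolev inequality
$\|w\|_{L^2}\le C\|dw\|_{L^1}$ for $w=\zeta|df|^2$, and integration by parts,
give respectively
\[
 \int\zeta^2|df|^4\le C\eps\int\zeta^2|\nabla^2f|^2+Cr^{-2},\qquad
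 \int\zeta^2|\nabla^2f|^2\le2\int\zeta^2|\Delta f|^2+Cr^{-2}.
\]
Use $|\Delta f|\le|\tau(f)|+C|df|^2$ and take $\eps$ small.
\end{proof}

\begin{remark}\label{rem:compact}
Consider smooth maps, possibly rescaled as above, on an open set. Suppose that
each point has a neighborhood on which their energies are eventually at most
$\eps$, and that their tension fields tend to zero in $L^2_{\rm loc}$. By
Lemma~\ref{lem:elliptic} they are bounded in $H^2_{\rm loc}$. So a subsequence
converges strongly in $W^{1,p}_{\rm loc}$ for every $p<\infty$. The limit is
harmonic, and it is smooth by linear elliptic regularity.
\end{remark}

\section{Local Existence and Continuation}

Put $\overline M_f(r)=\max_pM_f(p,r)$. This is nondecreasing in $r$ and bounds
the energy of every ball of radius $r$.

\begin{theorem}\label{thm:local}
Let $f_0\in H^3(\Sigma,N)$ with $E(f_0)\le E_0$. Then \eqref{eq:flow} has a
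unique maximal solution
$f\in C([0,T_{\max});H^3)\cap C^1([0,T_{\max});H^1)$ with $f(0)=f_0$. Both $f$
and $\Phi(f)$ are smooth for $t>0$, and $\frac d{dt}E(f)=-\D(f)$. If
$T_{\max}<\infty$, then
\begin{equation}\label{eq:criterion}
 \sup_{s\le t<T_{\max}}\overline M_{f(t)}(r)>\eps
 \qquad\text{for all }s\in(0,T_{\max}),\ r\in(0,r_*).
\end{equation}
\end{theorem}

We use the theorem of Cl\'ement and Li \cite{CL} in the following case
\cite[Theorem~2.1, with $p=2$, $\mu=1$]{KPW}. Let $X_1\subset X_0$ be densely
embedded Hilbert spaces, let $X=(X_0,X_1)_{1/2,2}$, and let
$(\mathcal A,F):X\to\mathcal L(X_1,X_0)\times X_0$ be locally Lipschitz.
Suppose $u_0\in X$ and $\mathcal A(u_0)$ has maximal $L^2$-regularity, as it
does if it is self-adjoint on $X_0$ with domain $X_1$ and is at least $1$. Then
$u_t+\mathcal A(u)u=F(u)$, $u(0)=u_0$, has a solution in
$H^1(0,T;X_0)\cap L^2(0,T;X_1)\cap C([0,T];X)$ for some $T>0$.

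\begin{proof}
\emph{Step 1: the coefficient.}
For $u\in H^1(\Sigma,\R^L)$ define $\Phi_\eta(u)$ by restricting
\eqref{eq:Phi} to $r\ge\eta>0$. The integrals against $\mu_u$ in the definition
of a packet are bounded quadratic forms in $u$. Where $M_u>\epk/8$, the
Hessian bound and the implicit function theorem show that $b_u$ and
$\sigma_u^2$ are smooth in $u$. Their derivatives are bounded on bounded sets,
uniformly in $p$ and $r\ge\eta$. The weight vanishes for $M_u\le\epk/4$ and for
$\rho_u\le\rho_-$. Hence $\Phi_\eta:H^1\to C^k(\Sigma)$ is smooth for all $k$,
with derivatives bounded on bounded sets. On a bounded subset of
$H^3\subset C^1$ we have $M_u(p,r)=O(r^2)$, so there $\Phi=\Phi_\eta$ for small
$\eta$.

\emph{Step 2: existence and uniqueness.}
Take $X_0=H^2$, $X_1=H^4$, $X=H^3$, and
\[
 \mathcal A(u)=1-a(u)\Delta,\qquad F(u)=u+g(u),\qquad g(u)=a(u)A(u)(du,du).
\]
These maps are locally Lipschitz by Step~1 and because $H^2$ is an algebra. The
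operator $a(f_0)\Delta$ is the Laplacian of the smooth metric $h/a(f_0)$. So
$\mathcal A(f_0)$ is self-adjoint and at least $1$ on $H^2$ with the graph
norm. We obtain a solution $u\in C_tH^3\cap L^2_tH^4$ of
$u_t-a(u)\Delta u=g(u)$, and the equation gives $u\in C^1_tH^1$.

Regard this as a linear equation with coefficient in $C_tC^\infty$. If
$u\in C_tH^k\cap L^2_tH^{k+1}$ with $k\ge3$, then $g(u)\in L^2_tH^k$, and linear
parabolic regularity gives $u\in C_tH^{k+1}\cap L^2_tH^{k+2}$ at later times.
Thus $u$ is smooth in space for $t>0$. It is then smooth in time by the
equation and Step~1.

While $u$ is close to $N$, the normal vector $w=u-\Pi(u)$ satisfies
$(\partial_t-a\Delta)w=-D\Pi_u(g(u))$, which is tangent to $N$ at $\Pi(u)$.
Hence $(\partial_t-a\Delta)|w|^2\le0$, and $w=0$ by the maximum principle. So
$f=u$ solves \eqref{eq:flow}, and the first variation formula gives the energy
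identity. The difference $z$ of $f$ and another solution satisfies
$\|z_t-a(f)\Delta z\|_{L^2}\le C\|z\|_{H^1}$ on compact time intervals, with
$C$ depending on the solutions. Pairing with $z$ gives
$\frac d{dt}\|z\|_{L^2}^2\le C\|z\|_{L^2}^2$, hence uniqueness.

\emph{Step 3: continuation.}
Suppose $T=T_{\max}<\infty$ and $\overline M_{f(t)}(r)\le\eps$ on $[s,T)$.
Constants may now depend on $r$ and $k$. No packet of radius at most $r$ is
active, so $a$ and $1/a$ are bounded in every $C^k$. The energy estimate for
the linear equation therefore reads
\[
 \frac d{dt}\|f\|_{H^k}^2+c\|f\|_{H^{k+1}}^2
 \le C\|f\|_{H^k}^2+C\|A(f)(df,df)\|_{H^{k-1}}^2 .
\]
The Leibniz rule and the Gagliardo--Nirenberg inequalities give
\[
 \|vw\|_{H^{k-1}}\le C\|v\|_{L^4}\|w\|_{W^{k-1,4}}
                    +C\|v\|_{W^{k-1,4}}\|w\|_{L^4},
\]
and also $\|A(f)df\|_{W^{k-1,4}}\le C\|f\|_{W^{k,4}}$, because $f$ is bounded.
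With Ladyzhenskaya's inequality we get
\[
 \|A(f)(df,df)\|_{H^{k-1}}^2\le C\|df\|_{L^4}^2\|f\|_{W^{k,4}}^2
 \le C\|df\|_{L^4}^2\|f\|_{H^k}\|f\|_{H^{k+1}} .
\]
Lemma~\ref{lem:elliptic} and a finite cover give $\|df\|_{L^4}^4\le C(1+\D)$.
By Young's inequality,
\[
 \frac d{dt}\|f\|_{H^k}^2\le C(1+\D)\|f\|_{H^k}^2 .
\]
Since $\int_0^T\D\,dt\le E_0$, the solution stays bounded in $H^5$. Then $f_t$
is bounded in $H^3$, so $f(t)$ converges in $H^3$ as $t\uparrow T$. Step~2
extends $f$ beyond $T$, a contradiction.
\end{proof}

\section{Absence of Finite--Time Bubbling}

We now show that \eqref{eq:criterion} cannot hold when harmonic spheres carry
enough packet weight. A \emph{bubble} is a nonconstant harmonic map
$\omega:\R^2\to N$ with $E(\omega)\le E_0$. Its total weight is
$\mathcal W(\omega)=\Lambda_\omega(\R^2\times(0,\infty))$, where the subscript
$\omega$ stands for $\mu_\omega$.

The hypotheses of \cite{Zhang} are phrased with constants
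$\msph,\rsph,c_x,c_s>0$ such that each bubble has a pair $(z_\omega,r_\omega)$
with
\begin{equation}\label{eq:block}
 M_\omega(z,r)\ge\msph,\quad\rho_\omega(z,r)\ge\rsph
 \qquad\text{if }|z-z_\omega|\le c_xr_\omega,\ |\log(r/r_\omega)|\le c_s .
\end{equation}
We recall how they are found. A harmonic map of finite energy on a punctured
disk extends smoothly over the puncture \cite[Theorem~3.6]{SU}. So $|d\omega|$
decays at infinity, and after a translation and dilation
$|d\omega|\le1=|d\omega(0)|$. Then $\Delta\omega$ is bounded in terms of $N$,
so $|d\omega|\ge\frac12$ on $B_{4\delta}$ for some $\delta=\delta(N)>0$. Take
$(z_\omega,r_\omega)=(0,\delta)$, $c_x=\frac14$ and $c_s=\log\frac32$.
Integration over $B_r(z)$ gives, on the block in \eqref{eq:block},
\begin{equation}\label{eq:constants}
 M_\omega\ge\frac{\pi r^2}8\ge\frac{\pi\delta^2}{32}=:\msph,\qquad
 M_\omega\rho_\omega^2\ge\frac{\pi r^2}{16}\ge\frac{\pi\delta^2}{64}
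 =:E_0\rsph^2 .
\end{equation}
Let $c_{\rm vol}>0$ satisfy $\operatorname{Area}B_r(p)\ge c_{\rm vol}r^2$ for
$r\le4r_*$. Letting $r\to0$ shows that $c_{\rm vol}\le\pi$. Zhang assumes
\begin{equation}\label{eq:zhang}
 \epk<\min\{\msph,E_0\rsph^2,E_0\},\qquad
 \gamma:=\frac\kappa\pi\,2c_sc_{\rm vol}c_x^2e^{-2c_s}\ge2 .
\end{equation}

\begin{theorem}[Global existence]\label{thm:global}
Suppose that
\begin{equation}\label{eq:weight}
 \kappa\,\mathcal W(\omega)>2\pi\qquad\text{for every bubble }\omega .
\end{equation}
Then $T_{\max}=\infty$ for every $f_0\in H^3(\Sigma,N)$ with $E(f_0)\le E_0$.
Condition \eqref{eq:weight} follows from \eqref{eq:zhang}, including the case
$\gamma=2$, for any constants with the property \eqref{eq:block}.
\end{theorem}

Define the rescaled mobility
\[
 \Theta_f(x,r)=r^{-2}\sup_{B_{2r}(x)}a(f).
\]
Along the flow, integration by parts gives
$\frac d{dt}\int\psi\,d\mu_f
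=-\int\psi a|\tau|^2-\int a\langle df(\nabla\psi),\tau\rangle$. If $\psi$ is
supported in $\overline B_{2r}(x)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:flux}
 \Bigl|\frac d{dt}\int\psi\,d\mu_f\Bigr|
 \le\|\psi\|_\infty\D(f)+r\|d\psi\|_\infty\sqrt{2E_0\,\Theta_f(x,r)\,\D(f)} .
\end{equation}

\subsection{The mobility--dissipation inequality}

The map in the next proposition need not solve any equation.

\begin{proposition}\label{prop:key}
Assume \eqref{eq:weight}. There is a constant $C$ such that, for all smooth
$f:\Sigma\to N$ with $E(f)\le E_0$ and all packets $(x,r)$,
\[
 \frac\eps2\le M_f(x,r)\le\overline M_f(r)\le\eps
 \quad\Longrightarrow\quad
 \Theta_f(x,r)\le C\bigl(1+\D(f)\bigr).
\]
\end{proposition}

\begin{proof}
Otherwise there are $f_j,x_j,r_j$ satisfying the hypothesis for which
$\Theta_j=\Theta_{f_j}(x_j,r_j)$ obeys
\[
 \Theta_j\to\infty,\qquad \D(f_j)/\Theta_j\to0 .
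\]
Since $a\le C$, we have $r_j\to0$. Every ball of radius $r_j$ has energy at
most $\eps\le\epk/4$, so Lemma~\ref{lem:mobility}(ii) applies at every point
with $s=r_j$. For each $R>0$ it gives
\begin{equation}\label{eq:harnack}
 a(f_j)\ge c_R\,r_j^2\,\Theta_j\qquad\text{on }B_{Rr_j}(x_j).
\end{equation}
Consequently
\[
 r_j^2\int_{B_{Rr_j}(x_j)}|\tau(f_j)|^2\le\frac{\D(f_j)}{c_R\Theta_j}\to0 .
\]
The left side is the squared $L^2(B_R)$ norm of the tension of the rescaled map
$f_j\circ\Psi_j$. By Remark~\ref{rem:compact}, a subsequence of these maps
converges strongly in $H^1_{\rm loc}(\R^2)$ to a harmonic map $\omega$. It is a
bubble, since $M_\omega(0,1)\ge\eps/2$.

By \eqref{eq:weight} we can fix $R$ with
$\kappa\Lambda_\omega(B_R\times(0,R))>2\pi$. Under
$(z,q)\mapsto(\Psi_j(z),r_jq)$, the measure $r^{-3}dA\,dr$ pulls back to
$(1+o(1))q^{-3}dz\,dq$ on this set. So \eqref{eq:stable} and Fatou's lemma give
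\[
 \kappa\Lambda_{f_j}\bigl(B_{Rr_j}(x_j)\times(0,Rr_j)\bigr)\ge2\pi
\]
for large $j$. Lemma~\ref{lem:mobility}(i) now yields
$a(f_j)(x_j)\le C(Rr_j)^2$. By \eqref{eq:harnack} the sequence $\Theta_j$ is
bounded, a contradiction.
\end{proof}

\subsection{Proof of the global existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $\psi=\chi_{x,r}$ in \eqref{eq:flux}. By Proposition~\ref{prop:key} there
is $C_1$, independent of $x$, $r$ and $t>0$, such that
\begin{equation}\label{eq:ode}
 \frac d{dt}M_{f}(x,r)\le C_1\bigl(1+\D(f)\bigr)
 \qquad\text{whenever }\frac\eps2\le M_f(x,r)\le\overline M_f(r)\le\eps .
\end{equation}
Suppose $T=T_{\max}<\infty$. Since $\D$ is integrable, there is $s\in(0,T)$
with $C_1\int_s^T(1+\D)\,dt<\eps/2$. Since $f(s)$ is smooth, there is $r$ with
$\overline M_{f(s)}(r)<\eps/2$. By \eqref{eq:criterion} there is a first time
$t_2\in(s,T)$ at which $M_{f(t_2)}(x,r)=\eps$ for some $x$. For this $x$, let
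$t_1\in(s,t_2)$ be the last time at which $M_{f(t_1)}(x,r)=\eps/2$. Then
\eqref{eq:ode} holds on $[t_1,t_2]$, and
\[
 \frac\eps2\le C_1\int_{t_1}^{t_2}(1+\D)\,dt<\frac\eps2 .
\]
Hence $T_{\max}=\infty$.

Finally, assume \eqref{eq:zhang}. Every packet in the block \eqref{eq:block} is
then accepted. Integrating $r^{-3}dz\,dr$ over the block gives
\begin{equation}\label{eq:margin}
 \kappa\mathcal W(\omega)\ge\kappa\pi c_x^2\sinh(2c_s)
 >2\kappa c_sc_{\rm vol}c_x^2=\pi\gamma e^{2c_s}>2\pi ,
\end{equation}
which is \eqref{eq:weight}.
\end{proof}

\begin{remark}
For $c_s=\log\frac32$, the computation \eqref{eq:margin} shows that
$\gamma\ge8/9$ is enough. The borderline $\kappa\mathcal W(\omega)=2\pi$, which
is the normalization of the disk example in \cite{ZhangRadial}, is covered
neither by \eqref{eq:zhang} nor by \eqref{eq:weight}.
\end{remark}

\section{The Bubble Tree at Infinite Time}

In this section we assume \eqref{eq:zhang} with the constants
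\eqref{eq:constants}. Let $f$ be a global solution, let $t_j\to\infty$, and put
$f_j=f(t_j)$ and $E_\infty=\lim_{t\to\infty}E(f(t))$. Let $\hbar_N$ be the
infimum of the energies of nonconstant harmonic spheres in $N$, with
$\inf\emptyset=\infty$. The first bound in \eqref{eq:constants} gives
$\hbar_N\ge\msph>\epk$. We find a bubble inside each atom by a single
rescaling, obtain all branch vertices as pairwise joins, and derive the energy
identity from a telescoping sum.

\subsection{Limits in rescaled charts}

A \emph{chart} $\alpha$ is a sequence $(x_{\alpha,j},r_{\alpha,j})$ of centers
and radii with $r_{\alpha,j}\to0$, together with the maps
$\Psi_{\alpha,j}(\xi)=\exp_{x_{\alpha,j}}(r_{\alpha,j}\xi)$. We also admit the
\emph{root} chart $*$, with a fixed center, $r_{*,j}=1$ and
$\Psi_{*,j}=\mathrm{id}_\Sigma$. We often omit $j$. Define a preorder by
\[
 \beta\preceq\alpha\quad\Longleftrightarrow\quad
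 r_\beta+d(x_\alpha,x_\beta)=O(r_\alpha).
\]
Two charts are \emph{equivalent} if each precedes the other, and
\emph{orthogonal} if
\[
 \frac{r_\alpha}{r_\beta}+\frac{r_\beta}{r_\alpha}
 +\frac{d(x_\alpha,x_\beta)^2}{r_\alpha r_\beta}\to\infty .
\]

Only finitely many charts will occur. Each time one is introduced, we pass to a
subsequence along which all ratios of radii and distances converge in
$[0,\infty]$, and
\[
 f_j\circ\Psi_{\alpha,j}\rightharpoonup Q_\alpha\ \text{ in }H^1_{\rm loc},
 \qquad \Psi_{\alpha,j}^*\mu_{f_j}\rightharpoonup\mu_\alpha .
\]
Two charts are then either equivalent or orthogonal. If $\beta\prec\alpha$
strictly, then $r_\beta=o(r_\alpha)$, and we also arrange that the \emph{mark}
$w_{\beta\alpha}=\lim_j\Psi_{\alpha,j}^{-1}(x_{\beta,j})$ exists.

Part (i) below uses the comparison times of \cite[Section~5]{Zhang}; see also
\cite{JLS}. Part (ii) is the usual concentration-function argument, as in
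\cite{BC}.

\begin{proposition}\label{prop:limits}
Let $\alpha$ be a chart, and let $Z_\alpha$ be the set of atoms of
$\mu_\alpha$.
\begin{enumerate}
\item[\rm(i)] The map $Q_\alpha$ is harmonic, every atom has mass at least
$\eps/2$, and
\[
 \mu_\alpha=\mu_{Q_\alpha}+\sum_{z\in Z_\alpha}\mu_\alpha(\{z\})\delta_z .
\]
The convergence to $Q_\alpha$ is strong in $H^1_{\rm loc}$ away from the finite
set $Z_\alpha$.
\item[\rm(ii)] For each $z\in Z_\alpha$ there is, along a subsequence, a chart
$\beta\prec\alpha$ with $w_{\beta\alpha}=z$ and $Q_\beta$ nonconstant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\mu_\alpha(\{z\})<\eps/2$. Put $y_j=\Psi_{\alpha,j}(z)$ and
$\ell_j=\eta r_{\alpha,j}$, with $\eta>0$ so small that
$M_{f_j}(y_j,\ell_j)<\eps/2$ for large $j$. Set
\[
 \Theta_j(t)=\Theta_{f(t)}(y_j,\ell_j),\qquad
 I_j=\Bigl\{t\ge t_j:\int_{t_j}^t\Theta_j\le1\Bigr\},\qquad
 D_j=\int_{t_j}^\infty\D\,dt\to0 .
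\]
Integrate \eqref{eq:flux} and the bound
$\|f_t\|_{L^2(B_{2\ell_j}(y_j))}\le\ell_j\sqrt{\Theta_j\D}$. For $t\in I_j$
and $\psi$ supported in $\overline B_{2\ell_j}(y_j)$, this gives
\begin{equation}\label{eq:transport}
\begin{gathered}
 \Bigl|\int\psi\,d\mu_{f(t)}-\int\psi\,d\mu_{f_j}\Bigr|
 \le C\bigl(\|\psi\|_\infty+\ell_j\|d\psi\|_\infty\bigr)\sqrt{D_j},\\
 \|f(t)-f_j\|_{L^2(B_{2\ell_j}(y_j))}\le\ell_j\sqrt{D_j}.
\end{gathered}
\end{equation}
In particular $M_{f(t)}(y_j,\ell_j)\le\eps$ on $I_j$ for large $j$. At these
times Lemma~\ref{lem:mobility}(ii) applies with $s=\ell_j/2$ at each point of
$B_{\ell_j/2}(y_j)$, and gives $a\ge c\,\ell_j^2\Theta_j$ on that ball. Taking
for $y$ a zero of $\Phi(f(t))$, it also gives $\inf_{I_j}\Theta_j>0$. Hence
$I_j$ is bounded and $\int_{I_j}\Theta_j=1$. So some $s_j\in I_j$ satisfies
$\D(f(s_j))\le D_j\Theta_j(s_j)$, and then
\[
 \ell_j^2\int_{B_{\ell_j/2}(y_j)}|\tau(f(s_j))|^2\le CD_j\to0 .
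\]
By Remark~\ref{rem:compact}, a subsequence of $f(s_j)\circ\Psi_{\alpha,j}$
converges strongly in $H^1$ near $z$ to a harmonic map. By
\eqref{eq:transport}, near $z$ this map is $Q_\alpha$ and its energy measure is
$\mu_\alpha$. The weakly convergent sequence $f_j\circ\Psi_{\alpha,j}$ thus
loses no energy near $z$, and converges strongly there. Only finitely many
points have mass at least $\eps/2$, and they are removable singularities of
$Q_\alpha$.

(ii) Let $K$ be a closed disk about $z$ containing no other atom. Let $\ell_j$
be the least radius for which some ball $B_{\ell_j}(y_j)$ with
$y_j\in\Psi_{\alpha,j}(K)$ has $\mu_{f_j}$-measure $\eps/4$. Since $z$ has mass
at least $\eps/2$, we have $\ell_j=o(r_{\alpha,j})$. Every limit point of
$\Psi_{\alpha,j}^{-1}(y_j)$ is therefore an atom in $K$, and so equals $z$. Let
$\beta=(y_j,\ell_j)$. For each $R$, the ball $B_{R\ell_j}(y_j)$ eventually lies
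in $\Psi_{\alpha,j}(K)$. By minimality of $\ell_j$, no point has
$\mu_\beta$-mass above $\eps/4$. Part (i) gives $\mu_\beta=\mu_{Q_\beta}$, and
$\mu_\beta(\overline B_1)\ge\eps/4$.
\end{proof}

\subsection{The tree and its energies}

\noindent\emph{Energetic vertices.}
Pairwise orthogonal non-root charts satisfy $\sum E(Q_\alpha)\le E_0$. To see
this, take compact sets $K_\alpha\subset\R^2\setminus Z_\alpha$. If
$\beta\ne\alpha$ and $r_\beta=O(r_\alpha)$, orthogonality shows that
$\Psi_\alpha(K_\alpha)\cap\Psi_\beta(K_\beta)$ has area $o(r_\alpha^2)$. By
strong convergence on $K_\alpha$ its energy tends to zero. Hence
$\sum\mu_{Q_\alpha}(K_\alpha)\le E_0$, and we let the $K_\alpha$ increase.

Now select non-root charts with nonconstant limits, each orthogonal to the
previous ones, for as long as this is possible along a subsequence. The process
ends after at most $E_0/\hbar_N$ steps, with a family $\Ven$ that is maximal
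along every further subsequence.

\medskip\noindent\emph{Joins.}
Two charts have the least upper bound
\[
 \nu\vee\nu'=\bigl(x_\nu,\ r_\nu+r_{\nu'}+d(x_\nu,x_{\nu'})\bigr),
\]
which we read as $*$ if the radius does not tend to zero. Let $V$ consist of
$*$, the charts in $\Ven$, and the joins of pairs in $\Ven$, with equivalent
charts identified. The elements other than $*$ and those of $\Ven$ are called
\emph{ghosts}. Their limits are constant, by maximality.

If $\nu\preceq\alpha$, $\nu\preceq\beta$ and $r_\beta=O(r_\alpha)$, then
$\beta\preceq\alpha$. So the elements above a given one are totally ordered,
and $V$ is a tree with root $*$. For $\nu,\nu'\in\Ven$ the join $\nu\vee\nu'$
is their nearest common ancestor. A ghost therefore has at least two children.

\medskip\noindent\emph{Marks and atoms.}
Let $\beta$ be a child of $\alpha$, and choose $\nu\in\Ven$ with
$\nu\preceq\beta$. The energy of $Q_\nu$ collapses to the point
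$w_{\nu\alpha}=w_{\beta\alpha}$, which is thus an atom of $\mu_\alpha$ of mass
at least $\hbar_N$. If a child $\beta'\succeq\nu'\in\Ven$ has the same mark,
then $\nu\vee\nu'\prec\alpha$, which forces $\beta'=\beta$. Conversely, let
$z\in Z_\alpha$. The chart from Proposition~\ref{prop:limits}(ii) is, by
maximality, equivalent along a subsequence to some $\nu\in\Ven$. Then
$\nu\prec\alpha$ and $z=w_{\nu\alpha}$. So the marks give a bijection from the
children of $\alpha$ to $Z_\alpha$.

\medskip\noindent\emph{Packet charts.}
For each $\alpha\ne*$ in $V$, the measure $\mu_\alpha$ has a packet $(z,q)$
with $M>\epk$ and $M\rho^2>\epk$. Indeed, both quantities are monotone in the
measure. For $\alpha\in\Ven$, use $\mu_\alpha\ge\mu_{Q_\alpha}$ and
\eqref{eq:constants}. For a ghost, choose $B_q(z)$ with two atoms at the ends
of a diameter; then both quantities are at least $2\hbar_N$. Since $M\le E_0$,
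in either case $\rho>\rho_+$.

By \eqref{eq:stable}, the packet
$P_{\alpha,j}=(\Psi_{\alpha,j}(z),qr_{\alpha,j})$ is accepted by $f_j$ for
large $j$. As $\rho_+<\rho_{f_j}(P_{\alpha,j})\le2$, the chart
\begin{equation}\label{eq:pwchart}
 \bigl(b_{f_j}(P_{\alpha,j}),\ \sigma_{f_j}(P_{\alpha,j})\bigr)
\end{equation}
is equivalent to $\alpha$. We use it in place of $\alpha$ from now on. Along a
subsequence the transition maps converge smoothly to similarities of $\R^2$, so
all the properties above are preserved.

\medskip\noindent\emph{Edge energies.}
For the edge $e$ from $\alpha$ to a child $\beta$, define as in \cite{Zhang}
\begin{equation}\label{eq:edge}
 \mathcal E_e=\lim_{n\to\infty}\lim_{j\to\infty}
 \mu_{f_j}\bigl(B_{r_{\alpha,j}/n}(x_{\beta,j})\setminus
                \overline B_{nr_{\beta,j}}(x_{\beta,j})\bigr).
\end{equation}
For large $n$ the two limiting circles contain no atoms, so the inner limit is
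$\mu_\alpha(B_{1/n}(w_{\beta\alpha}))-\mu_\beta(B_n)$. Writing $|\mu|$ for total
mass, we get $\mathcal E_e=\mu_\alpha(\{w_{\beta\alpha}\})-|\mu_\beta|$.
Proposition~\ref{prop:limits}(i) now gives
\[
 |\mu_\alpha|=E(Q_\alpha)+\sum_{\beta\text{ child of }\alpha}
 \bigl(\mathcal E_{(\alpha,\beta)}+|\mu_\beta|\bigr).
\]
When we sum over $V$, all the total masses cancel except $|\mu_*|=E_\infty$. We
have proved the long-time theorem of \cite{Zhang}.

\begin{theorem}[Bubble tree and energy decomposition]\label{thm:tree}
Under the assumptions of this section, every sequence $t_j\to\infty$ has a
subsequence with a finite rooted tree $V$ of charts such that the following
hold.
\begin{enumerate}
\item Each non-root vertex is the chart \eqref{eq:pwchart} of accepted packets,
with $\sigma_{f_j}(P_{\alpha,j})\to0$. At every vertex, $f_j\circ\Psi_{\alpha,j}$
converges to a harmonic map $Q_\alpha$, strongly in $H^1_{\rm loc}$ away from
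the marks of the children. The limit is a nonconstant harmonic sphere for
$\alpha\in\Ven$. Every other non-root vertex has a constant limit and at least
two children.
\item The charts in $\Ven$ are pairwise orthogonal, and
$\#\Ven\le E_0/\hbar_N$. Along no further subsequence does a non-root chart
orthogonal to all of them have a nonconstant limit. Every atom at a vertex has
mass at least $\hbar_N$ and is the mark of a descendant in $\Ven$.
\item The limits \eqref{eq:edge} exist and are nonnegative, and
\[
 E_\infty=E(Q_*)+\sum_{\alpha\in\Ven}E(Q_\alpha)+\sum_e\mathcal E_e .
\]
\end{enumerate}
In particular, if $N$ has no nonconstant harmonic sphere, then $V=\{*\}$ and
$f_j\to Q_*$ strongly in $H^1(\Sigma)$.
\end{theorem}

\end{document}
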